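\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}

\title[Bounded orbits with prescribed limit points]{A short construction of bounded orbits \\ with prescribed limit points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{37A17; 37A25, 37C45}
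\keywords{homogeneous flows, bounded orbits, mixing, separated sets}

\begin{document}

\begin{abstract}
Let $F$ be an $\Ad$-diagonalizable mixing flow on a homogeneous space $X=G/\Gamma$ of finite volume, and let $y\in X$ have a bounded orbit. Einsiedler, Kleinbock and Rao proved that the points whose forward orbits are bounded and accumulate at $y$ form a set of Hausdorff dimension at least $\dim X-\dim Z+1$ in every non-empty open set, where $Z$ is the neutral subgroup. We give a short self-contained proof. It repeats a single step, derived directly from the definition of mixing, and needs neither tessellations nor equidistribution. It also shows that mixing can be weakened to ergodicity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider a continuous flow $F=\{g_t:t\in\R\}$ on a locally compact metric space $X$, and put $F_+:=\{g_t:t\ge0\}$. We call a subset of $X$ \textsl{bounded} if it is relatively compact. In the notation of \cite{EKR}, for $Y\subset X$ let
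\[
A(F_+,Y):=\big\{x\in X: g_{t_k}x\text{ converges to a point of $Y$ for some }t_k\to+\infty\big\},
\]
and let $E(F,\infty)$ and $E(F_+,\infty)$ consist of the points with bounded $F$-orbit and bounded $F_+$-orbit respectively. This note is about the size of the set
\begin{equation}\label{eq:mixed}
A(F_+,y)\cap E(F_+,\infty),\qquad y\in X.
\end{equation}
The limit points of a bounded forward orbit form a compact $F$-invariant set, so \eqref{eq:mixed} is empty unless $y\in E(F,\infty)$.

From now on $X=G/\Gamma$, where $G$ is a real Lie group with Lie algebra $\fg$ and $\Gamma$ is a lattice. We write $m_X$ for the invariant probability measure and $\dim$ for Hausdorff dimension. The flow is left multiplication by $g_t=\exp(ta_0)$, where $a_0\in\fg\smallsetminus\{0\}$.

If $X$ is noncompact and the flow is ergodic, then $E(F,\infty)$ is a null set. For $\Ad$-diagonalizable flows it is nevertheless \textsl{thick}: it has dimension $\dim X$ in every non-empty open set. This is due to Dani \cite{D} in rank one and to Kleinbock and Margulis \cite{KM} in general, and Wu \cite{W} has recently shown that the set is hyperplane absolute winning. These theorems do not say where the bounded orbits accumulate. The set \eqref{eq:mixed} was studied by Kleinbock and Rao \cite{KR} for $X=\SL_2(\R)/\SL_2(\mathbb Z)$, by means of continued fractions. Einsiedler, Kleinbock and Rao then proved the following two theorems.

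\begin{thm}[Theorem 1.3 in \cite{EKR}]\label{thm:main}
Suppose that $\ad_{a_0}$ is diagonalizable over $\Co$ and that $F$ is mixing on $(X,m_X)$. Let $Z$ be the neutral subgroup of Definition~\ref{def:groups}. Then for every $y\in E(F,\infty)$ and every non-empty open $U\subset X$,
\[
\dim\big(U\cap A(F_+,y)\cap E(F_+,\infty)\big)\ge\dim X-\dim Z+1.
\]
\end{thm}

\begin{thm}[Theorem 1.4 in \cite{EKR}]\label{thm:dense}
Suppose moreover that $\dim Z=1$, and let $B\subset X$ be non-empty, compact and $F$-invariant. Then the set of $x\in E(F_+,\infty)$ with $B\subset\overline{F_+x}$ is thick.
\end{thm}

Our purpose is to give a simpler proof of these results. It does not use the additional hypotheses of \cite{EKR} that $G$ has discrete center and $\Gamma$ is non-uniform, and it adapts to ergodic flows (Remark~\ref{rem:ergodic}).

The proof in \cite{EKR}, the only one known to us, builds a Cantor set in the expanding subgroup $H$ by alternating two kinds of steps. Generic steps, taken from \cite{KM}, keep the orbit bounded and provide the dimension. Rare approach steps keep a single branch and steer it towards $y$. This requires tessellations of nilpotent groups, an estimate for the tiles meeting a boundary, two equidistribution statements for expanding $H$-orbits, and a dimension formula for tree-like collections.

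Here we steer towards the orbit of $y$ at \textsl{every} step. Only a small proportion of the branches can be steered there in time $T$. But this proportion is bounded below independently of $T$, so the loss of dimension is $O(1/T)$. Boundedness is then automatic, because the orbit of $y$ is bounded, and the generic step disappears. Since any positive proportion will do, a crude volume comparison replaces equidistribution, and maximal separated sets replace tiles. Beyond basic Lie theory we quote only the two textbook facts in Lemma~\ref{lem:dim}. In particular, the thickness of $E(F,\infty)$ is not used.

Several ideas are borrowed. From \cite{EKR} we keep the reduction to $H$, the shadowing of the orbit of $y$ up to a neutral error, and the removal of that error at the end. Passing from mixing to $H$-orbits by thickening them goes back to Margulis \cite{M}, and was applied to bounded orbits in \cite{KM}. Concatenating separated orbit segments is the method of Bowen's specification property \cite{B}; see \cite{TV} for Cantor sets built in this way and \cite{GSW} for specification in homogeneous dynamics. The final volume count is a version of the estimates of McMullen \cite{Mc} and Urba\'nski \cite{U}.

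\section{Reduction to a statement on the expanding subgroup}\label{sec:reduction}

Let $X$ and $F$ satisfy the hypotheses of Theorem~\ref{thm:main}. The components of $X$ are open and $F$-invariant, so $X$ is connected by ergodicity. We may therefore assume that $G$ is connected.

\begin{defn}[The three subgroups]\label{def:groups}
Write $\fg=\fh\oplus\fn\oplus\fh^-$, where the summands correspond to the eigenvalues of $\ad_{a_0}$ with positive, zero and negative real part. They are subalgebras. The corresponding connected Lie subgroups $H$, $Z$ and $H^-$ are called \textsl{expanding}, \textsl{neutral} and \textsl{contracting}. Note that $F\subset Z$. We put $\Phi_t(g):=g_tgg_{-t}$ and $\chi:=\operatorname{tr}(\ad_{a_0}|_\fh)$.
\end{defn}

Neither boundedness nor Hausdorff dimension depends on the Riemannian metric on $X$, so we may choose a convenient one. Take a basis of $\fg$ in which $\ad_{a_0}$ is block diagonal, with blocks $(\alpha)$ and $\left(\begin{smallmatrix}\alpha&-\beta\\ \beta&\alpha\end{smallmatrix}\right)$, and declare it orthonormal. This gives each of the Lie groups $L=G,H,Z,H^-$ its own right-invariant Riemannian distance $\dist_L$, and we give $X$ the quotient metric. The closed ball of radius $\rho$ about the identity $e\in L$ is denoted by $B_L(\rho)$. It is compact, symmetric and contained in $B_G(\rho)$, and $B_L(\rho)B_L(\rho')\subset B_L(\rho+\rho')$.

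Fix $\lambda>0$ such that every non-zero $\alpha$ above satisfies $|\alpha|\ge\lambda$. The automorphism $\Phi_t$ has derivative $e^{t\ad_{a_0}}$, so for $t\ge0$
\begin{equation}\label{eq:contract}
\Phi_{-t}|_H\text{ and }\Phi_t|_{H^-}\text{ are $e^{-\lambda t}$-Lipschitz, and }\Phi_{\pm t}|_Z\text{ are isometries.}
\end{equation}
Hence the sets $P(\rho):=B_{H^-}(\rho)B_Z(\rho)$ satisfy
\begin{equation}\label{eq:P}
\Phi_t\big(P(\rho)\big)\subset B_{H^-}(e^{-\lambda t}\rho)B_Z(\rho)\subset P(\rho)\qquad(t\ge0).
\end{equation}
By the inverse function theorem, $B_H(\rho')P(\rho)$ and $P(\rho)B_H(\rho')$ are neighborhoods of $e$ in $G$ for all $\rho,\rho'>0$.

We need two standard facts about dimension. Both are local, so their Euclidean versions apply.

\begin{lem}[Principle 4.2 and Formula 7.2 in \cite{F}]\label{lem:dim}
Let $S$ be a compact subset of a Riemannian manifold.
\begin{itemize}
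\item[\rm(a)] If $S$ carries a Borel probability measure for which all balls of small radius $\rho$ have measure $O(\rho^\alpha)$, then $\dim S\ge\alpha$.
\item[\rm(b)] If $\Omega$ is a non-empty open subset of a Riemannian manifold, then $\dim(\Omega\times S)\ge\dim\Omega+\dim S$.
\end{itemize}
\end{lem}

Both theorems of \S\ref{sec:intro} follow from the next one, a variant of \cite[Theorem~2.5]{EKR} which we prove in \S\ref{sec:proof}.

\begin{thm}\label{thm:H}
Let $B\subset X$ be non-empty, compact and $F$-invariant. Let $x_0\in X$, $0<r\le1/8$ and $\varepsilon>0$. Then there is a compact set $S\subset B_H(2r)$ with $\dim S\ge\dim H-\varepsilon$ such that
\[
Sx_0\subset E(F_+,\infty)\cap A\big(F_+,B_Z(r)y\big)\quad\text{for all }y\in B.
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:H}]
Denote the set \eqref{eq:mixed} by $\Sigma$. It is invariant under $F$. It is also invariant under $H^-$, because $g_tvx=\Phi_t(v)g_tx$ and $\Phi_t(v)\to e$ as $t\to+\infty$ for $v\in H^-$.

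Take $x_0\in U$ and write $\fn=\R a_0\oplus\fn'$. By the inverse function theorem there are open neighborhoods $\Omega\subset H^-\times\R$, $\Omega'\subset\fn'$ and $\Omega''\subset H$ of the identity elements such that
\[
\varphi:\Omega\times\Omega'\times\Omega''\to U,\qquad\varphi\big((v,s),b,h\big):=vg_s\exp(b)hx_0,
\]
is a bi-Lipschitz embedding. Choose $r\le1/8$ so small that $B_H(2r)\subset\Omega''$ and $B_Z(r)\subset F\exp(\Omega')$. Let $S$ be given by Theorem~\ref{thm:H} with $B=\overline{Fy}$.

Fix $h\in S$. There are $z\in B_Z(r)$ and $t_k\to+\infty$ with $g_{t_k}hx_0\to zy$. By \eqref{eq:contract} the elements $w_k:=\Phi_{-t_k}(z^{-1})$ lie in $B_Z(r)$, so we may assume that $w_k\to w\in B_Z(r)$. Then $\dist_Z\big(\Phi_{t_k}(w),z^{-1}\big)=\dist_Z(w,w_k)\to0$, and therefore
\[
g_{t_k}whx_0=\Phi_{t_k}(w)g_{t_k}hx_0\to y.
\]
Also $F_+whx_0\subset B_Z(r)F_+hx_0$ is bounded. Thus $whx_0\in\Sigma$. Write $w=g_s\exp(b)$ with $b\in\Omega'$. The invariance of $\Sigma$ gives $\varphi(\Omega\times\{b\}\times\{h\})\subset\Sigma$.

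So the projection of $\varphi^{-1}(\Sigma)$ to $\Omega\times\Omega''$ contains $\Omega\times S$. Lipschitz maps do not increase dimension, and Lemma~\ref{lem:dim}(b) yields
\[
\dim(U\cap\Sigma)\ge(\dim H^-+1)+(\dim H-\varepsilon)=\dim X-\dim Z+1-\varepsilon.
\]
Now let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense} from Theorem~\ref{thm:H}]
Here $Z=F$ and $\fn'=0$. The set $\Sigma:=E(F_+,\infty)\cap\bigcap_{y\in B}A(F_+,y)$ is invariant under $F$ and $H^-$. It contains $Sx_0$, because $A(F_+,Fy)=A(F_+,y)$. With $U$ and $\varphi$ as above we get $\varphi^{-1}(\Sigma)\supset\Omega\times S$, and so $\dim(U\cap\Sigma)\ge\dim X-\varepsilon$ for every $\varepsilon>0$.
\end{proof}

\section{Mixing and separated sets on the expanding subgroup}\label{sec:mixing}

\begin{defn}[Dynamical metrics on $H$]
For $t\ge0$ and $h,h'\in H$ put
\[
d_t(h,h'):=\dist_H\big(\Phi_t(h),\Phi_t(h')\big).
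\]
\end{defn}

These metrics are right-invariant, and \eqref{eq:contract} gives
\begin{equation}\label{eq:mono}
d_s\le e^{-\lambda(t-s)}d_t\qquad(0\le s\le t).
\end{equation}
Let $m_H$ be the Riemannian volume on $H$, which is a right Haar measure. The closed $d_t$-ball of radius $\rho$ about $h$ is $\Phi_{-t}\big(B_H(\rho)\big)h$, and $\Phi_{-t}|_H$ has Jacobian $e^{-\chi t}$. Hence
\begin{equation}\label{eq:vol}
\text{every $d_t$-ball of radius $\rho$ has measure }e^{-\chi t}m_H\big(B_H(\rho)\big).
\end{equation}

The following proposition is the only step of our induction. The essential point is that $c$ does not depend on $T$.

\begin{prop}[The connecting step]\label{prop:step}
Let $K\subset X$ be compact and let $0<r\le1/8$. There exist $c\in(0,1]$ and $T_0>0$ such that for all $T\ge T_0$ and all $x,x'\in K$ the set
\[
D:=\big\{h\in B_H(r):g_Thx\in P(r)x'\big\}
\]
contains at least $ce^{\chi T}$ points whose mutual $d_T$-distances exceed $1$.
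\end{prop}

\begin{proof}
Choose $0<\delta\le r/2$ with $B_G(5\delta)\subset B_H(r/2)P(r)$. The set $O:=P(\delta)B_H(\delta)$ lies in $B_G(3\delta)$ and contains $B_G(2\eta)$ for some $\eta>0$. Cover $K$ by finitely many balls $Q_i$ of radius $\eta$. Every set $Ox$ with $x\in K$ contains one of them. Applying mixing to the finitely many pairs $(Q_i,Q_j)$, we find $c_1,T_0>0$ such that
\begin{equation}\label{eq:mix}
m_X(Ox\cap g_{-T}Ox')\ge c_1
\end{equation}
for all $T\ge T_0$ and $x,x'\in K$.

Take a point $phx$ of this intersection, with $p\in P(\delta)$ and $h\in B_H(\delta)$. By \eqref{eq:P} we have $\Phi_T(p)\in B_G(2\delta)$, so
\[
g_Thx=\Phi_T(p)^{-1}g_Tphx\in B_G(5\delta)x'\subset B_H(r/2)P(r)x'.
\]
Thus $ug_Thx\in P(r)x'$ for some $u\in B_H(r/2)$. The element $h':=\Phi_{-T}(u)h$ lies in $B_H(r)$ and satisfies $g_Th'x=ug_Thx$. Hence $h'\in D$ and $d_T(h,h')\le1$.

Let $\Lambda$ be a maximal subset of $D$ with mutual $d_T$-distances exceeding $1$. It is finite because $B_H(r)$ is compact. Let $W$ be the set of points of $B_H(\delta)$ at $d_T$-distance at most $2$ from $\Lambda$. By maximality and the previous paragraph,
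\[
Ox\cap g_{-T}Ox'\subset P(\delta)Wx.
\]
The Jacobian of the map $(v,z,h)\mapsto vzhx$ on $B_{H^-}(\delta)\times B_Z(\delta)\times B_H(\delta)$ is bounded uniformly in $x\in K$. So there is a constant $C$, independent of $T,x,x'$, such that
\[
c_1\le m_X\big(P(\delta)Wx\big)\le Cm_H(W)\le C\cdot\#\Lambda\cdot e^{-\chi T}m_H\big(B_H(2)\big),
\]
where the last inequality is \eqref{eq:vol}. This is the required lower bound for $\#\Lambda$.
\end{proof}

\section{Proof of Theorem~\ref{thm:H}}\label{sec:proof}

Apply Proposition~\ref{prop:step} to the compact set $K:=\{x_0\}\cup P(r)B$. Fix $T\ge T_0$ with $e^{-\lambda T}\le1/2$, and put $N:=\lceil ce^{\chi T}\rceil$. Choose a sequence $y_0,y_1,\ldots$ in $B$ such that every point of $B$ is the limit of a subsequence.

Let $\ell_k$ be the exponent of $2$ in $k$, so that $(\ell_k)_{k\ge1}=(0,1,0,2,0,1,0,3,\ldots)$. This sequence takes every value $\ell\ge0$, while $\ell_1+\dots+\ell_k=\sum_{j\ge1}\lfloor k/2^j\rfloor\le k$. At stage $k$ we spend time $T$ connecting to the orbit of $y_{\ell_k}$, and then follow that orbit for time $2\ell_k$. Accordingly we put
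\[
s_0:=0,\qquad s_k:=s_{k-1}+T+2\ell_k,\qquad\sigma:=T+2,
\]
and note that $s_k\le k\sigma$.

\medskip
\noindent\textsl{The construction.}
To each word $\omega$ of length $k\ge0$ in the letters $1,\dots,N$ we attach an element $h_\omega\in H$ with $g_{s_k}h_\omega x_0\in K$. To the empty word we attach $e$. Suppose that $h_\omega$ is defined for a word $\omega$ of length $k-1$. Let $u_1,\dots,u_N$ be points given by Proposition~\ref{prop:step} for
\[
x=g_{s_{k-1}}h_\omega x_0\quad\text{and}\quad x'=g_{-\ell_k}y_{\ell_k},
\]
and put $h_{\omega i}:=\Phi_{-s_{k-1}}(u_i)h_\omega$. Then $g_{s_{k-1}+T}h_{\omega i}x_0=g_Tu_ix\in P(r)x'$. Using right-invariance, \eqref{eq:mono} and \eqref{eq:P}, we obtain:
\begin{itemize}
\item[(i)] $d_{s_{k-1}}(h_{\omega i},h_\omega)\le r$;
\item[(ii)] $d_{s_k}(h_{\omega i},h_{\omega j})\ge d_T(u_i,u_j)>1$ for $i\ne j$;
\item[(iii)] $g_{s_{k-1}+T+t}\,h_{\omega i}x_0\in B_{H^-}(e^{-\lambda t}r)B_Z(r)\,g_{t-\ell_k}y_{\ell_k}\subset K$ for all $t\ge0$.
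\end{itemize}
Taking $t=2\ell_k$ in (iii) shows that the induction can continue.

Now let $\omega\in\{1,\dots,N\}^\N$, and write $\omega|k$ for its first $k$ letters. By (i) and \eqref{eq:mono}, $d_{s_k}(h_{\omega|(j+1)},h_{\omega|j})\le2^{k-j}r$ for $j\ge k$. So the limit $h_\omega:=\lim_kh_{\omega|k}$ exists, and
\begin{equation}\label{eq:tail}
d_{s_k}(h_\omega,h_{\omega|k})\le2r\qquad(k\ge0).
\end{equation}
It follows that $\omega\mapsto h_\omega$ is continuous and that its image $S$ is a compact subset of $B_H(2r)$. By \eqref{eq:mono} it also follows that
\begin{equation}\label{eq:shadow}
g_th_\omega x_0\in B_H\big(2re^{-\lambda(s_k-t)}\big)\,g_th_{\omega|k}x_0\qquad(0\le t\le s_k).
\end{equation}

\medskip
\noindent\textsl{The orbits are bounded.}
By (iii) and \eqref{eq:shadow}, the point $g_th_\omega x_0$ lies in the compact set $B_H(2r)K$ for $t=0$ and for all $t\in[s_{k-1}+T,s_k]$, $k\ge1$. The gaps between these times have length $T$. Hence $F_+h_\omega x_0$ lies in the compact set $g_{[0,T]}B_H(2r)K$.

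\medskip
\noindent\textsl{The orbits approach $B_Z(r)y$.}
Given $\ell\ge0$, take $k=2^\ell$, so that $\ell_k=\ell$. Put $\tau_\ell:=s_{k-1}+T+\ell=s_k-\ell$. By (iii) and \eqref{eq:shadow},
\[
g_{\tau_\ell}h_\omega x_0\in B_H(2re^{-\lambda\ell})\,B_{H^-}(re^{-\lambda\ell})\,B_Z(r)\,y_\ell.
\]
For $y\in B$, let $\ell\to\infty$ along a subsequence on which $y_\ell\to y$ and the factors in $B_Z(r)$ converge. This shows that $h_\omega x_0\in A\big(F_+,B_Z(r)y\big)$.

\medskip
\noindent\textsl{The dimension of $S$.}
Suppose that $\omega$ and $\omega'$ first differ in position $k\le n$. By \eqref{eq:mono}, (ii) and \eqref{eq:tail},
\[
d_{n\sigma}(h_\omega,h_{\omega'})\ge d_{s_k}(h_\omega,h_{\omega'})>1-4r\ge1/2,
\]
so the $d_{n\sigma}$-balls of radius $1/4$ about $h_\omega$ and $h_{\omega'}$ are disjoint.

Let $Q\subset H$ be a $\dist_H$-ball of radius $\rho_n:=e^{-\lambda n\sigma}$. Let $M$ be the number of words of length $n$ that extend to some $\omega$ with $h_\omega\in Q$, and choose one such extension for each of them. We get $M$ disjoint $d_{n\sigma}$-balls of radius $1/4$ centered in $Q$. By \eqref{eq:mono} they lie in the ball of radius $2\rho_n$ concentric with $Q$. Thus, by \eqref{eq:vol},
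\[
Me^{-\chi n\sigma}m_H\big(B_H(1/4)\big)\le m_H\big(B_H(2\rho_n)\big)\ll\rho_n^{\dim H},
\]
where the implied constant is independent of $n$ and $Q$. Let $\mu$ be the image of the uniform Bernoulli measure under $\omega\mapsto h_\omega$. Since $N\ge ce^{\chi T}$,
\[
\mu(Q)\le MN^{-n}\ll\big(e^{2\chi}/c\big)^n\rho_n^{\dim H}=\rho_n^{\dim H-\kappa/\sigma},\qquad\text{where }\kappa:=\frac{2\chi-\log c}{\lambda}.
\]
The ratio $\rho_n/\rho_{n+1}$ is constant, so a bound of the same form holds for all small radii. Lemma~\ref{lem:dim}(a) gives $\dim S\ge\dim H-\kappa/\sigma$. As $\kappa$ does not depend on $T$, we have $\kappa/\sigma\le\varepsilon$ once $T$ is large enough. \qed

\begin{rem}\label{rem:ergodic}
Theorems~\ref{thm:main}, \ref{thm:dense} and \ref{thm:H} remain true if $F$ is only assumed to be ergodic. Mixing was needed only for \eqref{eq:mix}. By the mean ergodic theorem and the invariance of $m_X$, there is $R>0$ such that
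\[
\frac1R\int_T^{T+R}m_X(Q_i\cap g_{-t}Q_j)\,dt\ge\frac12m_X(Q_i)m_X(Q_j)\quad\text{for all $i,j$ and all }T\ge0.
\]
So \eqref{eq:mix}, and with it Proposition~\ref{prop:step}, holds with $T$ replaced by some $T'\in[T,T+R]$ depending on $x,x'$, and with $c$ and $R$ independent of $T$. Use $T'$ as the connecting time at each stage. Then $s_k$ depends on the word, but only on its first $k-1$ letters, so two words that first differ in position $k$ have the same $s_k$. We still have $s_k-s_{k-1}\ge T$, and $s_k\le k\sigma$ with $\sigma:=T+R+2$. The proof now goes through with gaps of length at most $T+R$ and with $\kappa=\big((R+2)\chi-\log c\big)/\lambda$.
\end{rem}

\end{document}
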